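# Completeness and Incompleteness for Probabilistic Tapes with Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic tape diagrams are a graphical syntax for probabilistic programs, and traces equip them with loops. We determine when their equations can be axiomatised if the primitives are uninterpreted Markov kernels and tests. Given two kernels and a test, the equational theory of discrete probability is $\Pi^1_1$-complete. The same holds for measure-theoretic probability as soon as one primitive takes two arguments. These theories have no effective axiomatisation, even relative to true arithmetic. If all primitives are unary, we prove that the tape axioms and a single limit rule are complete for measure-theoretic probability, and that the theory is $\Pi^0_2$-complete.

## 1 Introduction

Diagrams have become a standard tool for equational reasoning about probabilistic programs. String diagrams with a copier and a discharger describe the flow of data [12, 22]. *Tape diagrams* [8, 6] add a second monoidal product $\oplus$, which describes the flow of control. Bonchi and Cioffo [4] identified probabilistic tapes with stochastic matrices of string diagrams and applied this to Boolean circuits, adding conditioning in [5]. Both papers propose the same next step: a trace for $\oplus$, as in [7], so that tapes can loop. The hope expressed in [4] is for an axiomatisation comparable to Kozen's for Kleene algebra [16].

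Kozen's theorem is useful because it concerns *uninterpreted* actions: a law proved once holds whatever the primitives do. Różowski and Silva [25] gave a completeness theorem for probabilistic regular expressions, which have neither variables nor guards. Tapes are designed for programs whose variables are copied, passed to random primitives and inspected by guards. Which axioms prove the equations between such programs that hold for every choice of Markov kernels?

We answer this question. Call a signature *monadic* if all its symbols are unary, and *rich* if it has at least two kernel symbols and one test symbol. Let $\mathrm{Th}_{\rm disc}$ be the set of equations valid for finitely supported kernels, and $\mathrm{Th}_{\rm meas}$ the set of those valid for kernels on arbitrary measurable spaces.

**Theorem 1.** *Let $\Sigma$ be a rich signature.*

1. *$\mathrm{Th}_{\rm disc}$ is $\Pi^1_1$-complete.*
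2. *If $\Sigma$ is not monadic, $\mathrm{Th}_{\rm meas}$ is $\Pi^1_1$-complete.*
3. *If $\Sigma$ is monadic, $\mathrm{Th}_{\rm meas}$ is axiomatised by the tape axioms and one limit rule, and it is $\Pi^0_2$-complete.*

*All lower bounds hold already for equations stating that a program terminates almost surely.*

The first two items rule out every effective proof system, including any finite collection of fixpoint, uniformity or martingale rules. They do so even when all true sentences of arithmetic are allowed as side conditions. For comparison, termination of a deterministic program under all interpretations is semi-decidable [18], and almost-sure termination over the integers is $\Pi^0_2$-complete [15].

The cause is that the space of models is not compact. A program can estimate a statistic that is positive in every model but can be arbitrarily small. The model then acts as an unbounded choice of a natural number. For unary primitives, admitting continuous distributions restores compactness, and we turn this into completeness. With a binary primitive, even measure theory lacks the necessary limits.

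*Synopsis.* Section 2 defines tapes with traces and their models. Section 3 shows that approximate inequalities between loop-free tapes have equational proofs, and Section 4 deduces completeness for monadic signatures. Section 5 builds counters and statistical experiments inside arbitrary models. Section 6 uses them to finish the proof of Theorem 1. Two routine proofs are in the appendices.

## 2 Probabilistic Tapes with Traces

A *signature* $\Sigma$ is a finite set of *kernel symbols* $f\colon A^k\to A$ and *test symbols* $b\colon A^k\to 1\oplus 1$, all of arity $k\ge1$. Types are polynomials $\bigoplus_j A^{m_j}$.

*Loop-free tapes* are built with $;$, $\oplus$ and $\otimes$ from:

- the symbols of $\Sigma$ and the structural isomorphisms of a rig category;
- the copier $A\to A\otimes A$ and the discharger $\mathsf{del}\colon A\to 1$;
- for each type $P$, the merge $\nabla\colon P\oplus P\to P$, the arrows $0\to P$ and $P\to0$, and a split $P\to P\oplus P$ for each rational $p\in(0,1)$.

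As in [4], these yield convex combinations $s+_pt$, a null tape $\star$, and multiples $p\cdot t=t+_p\star$. Let $\equiv$ be the congruence generated by the following *tape axioms*.

- **(T1)** The laws of a rig category in which $\oplus$ is a coproduct.
- **(T2)** The laws of natural co-pointed convex algebras [4, Table 2], and preservation of $+_p$ and $\star$ by $\otimes$ in each argument. Thus homsets are pointed convex algebras, and composition preserves their operations.
- **(T3)** The copier and the discharger form a cocommutative comonoid.
- **(T4)** Primitives are total: $f;\mathsf{del}\equiv\mathsf{del}^{\otimes k}$ and $b;\nabla\equiv\mathsf{del}^{\otimes k}$.

The first three groups come from [4, 6], and the last is the law of Markov categories [12]. The relation $\equiv$ is recursively enumerable.

*Tapes* may in addition use a *trace*, which turns $t\colon R\oplus P\to R\oplus Q$ into $\mathrm{tr}(t)\colon P\to Q$. Its $n$-th unfolding is $\iota_P;t;[w_n,\mathrm{id}_Q]$, where
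$$w_0=\star,\qquad w_{i+1}=\iota_R;t;[w_i,\mathrm{id}_Q].$$
We write $t^{(n)}$ for the loop-free tape obtained by unfolding every trace in $t$ in this way.

**Definition 2.** A *model* $M$ consists of a measurable space $X$, a Markov kernel $f^M\colon X^k\to X$ for each kernel symbol, and a measurable function $b^M\colon X^k\to[0,1]$ for each test symbol, giving the probability of the answer *true*. It is *discrete* if $X$ is a countable discrete space and all kernels are finitely supported. It is *finite* if moreover $X$ is finite.

Countability is harmless, since under finitely supported kernels each input generates a countable submodel.

A loop-free tape denotes a substochastic kernel $[\![t]\!]$, with $\oplus$ read as disjoint union and $\otimes$ as product. The tape axioms are sound, the interchange law for $\otimes$ being Tonelli's theorem. For an arbitrary tape, the kernels $[\![t^{(n)}]\!]$ increase, and $[\![t]\!]$ is their supremum. An equation $s=t$ is *valid* in $M$ if $[\![s]\!]=[\![t]\!]$. Clearly $\mathrm{Th}_{\rm meas}\subseteq\mathrm{Th}_{\rm disc}$.

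A *homomorphism* $h\colon M\to M'$ is a measurable map such that
$$h_*f^M(\cdot\mid\bar x)=f^{M'}(\cdot\mid h\bar x),\qquad b^M(\bar x)=b^{M'}(h\bar x).$$
By induction on tapes, $h$ then pushes $[\![t]\!](\cdot\mid\bar x)$ forward to $[\![t]\!](\cdot\mid h\bar x)$.

## 3 Sampling Schemes and the Limit Rule

For loop-free $s,t$ and rational $\varepsilon\in(0,1)$, write $s\lesssim_\varepsilon t$ if there are loop-free $r,u$ with
$$s+_{1/2}r\;\equiv\;t+_{1/2}(\varepsilon\cdot u).$$
By soundness, this implies $[\![s]\!](B\mid\bar x)\le[\![t]\!](B\mid\bar x)+\varepsilon$ in every model. The following rule is therefore sound.

> **Limit rule.** Infer $s=t$ if, for every $n$ and $\varepsilon$, there is an $m$ with $s^{(n)}\lesssim_\varepsilon t^{(m)}$ and $t^{(n)}\lesssim_\varepsilon s^{(m)}$.

In this section we show that its premises can be derived whenever they are true with some room to spare. We use a normal form that draws all samples before taking any decision.

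A *scheme* $S$ is a finite acyclic graph of *inputs*, *kernel nodes* and *test nodes*. Inputs and kernel nodes form the set $V_S$ of *value nodes*. Each kernel or test node carries a symbol and a list of arguments from $V_S$. Distinct nodes with the same symbol and arguments stand for independent samples.

An *outcome* $\omega$ assigns a Boolean to every test node. For a type $Q=\bigoplus_jA^{m_j}$, an *output* is an element of $\bigsqcup_jV_S^{m_j}$. A *table* $\Phi$ assigns to each outcome a rational subdistribution on outputs. The tape $\langle S,\Phi\rangle$ samples all nodes, observes $\omega$, and returns the values at an output drawn from $\Phi(\omega)$.

A *morphism* $\iota\colon S\to S'$ fixes the inputs and preserves symbols and arguments. It turns $\Phi$ into the table $\iota_*\Phi$ whose entry at $\omega$ is the image of $\Phi(\omega\circ\iota)$ under $\iota$.

**Lemma 3.** *The following hold up to $\equiv$.*

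1. *The map $\Phi\mapsto\langle S,\Phi\rangle$ preserves $+_p$ and $\star$.*
2. *If $\iota\colon S\to S'$ is injective, then $\langle S,\Phi\rangle\equiv\langle S',\iota_*\Phi\rangle$.*
3. *Every loop-free tape $A^\ell\to Q$ has the form $\langle S,\Phi\rangle$.*

The proof is in Appendix A. Let $\delta(s,t)$ be the supremum of $[\![s]\!](B\mid\bar x)-[\![t]\!](B\mid\bar x)$ over all *finite* models, inputs $\bar x$ and sets $B$.

**Theorem 4.** *For every signature and all loop-free $s,t$, if $\delta(s,t)<\varepsilon$ then $s\lesssim_\varepsilon t$.*

*Proof.* By copairing we may assume that the source is $A^\ell$. Write $s\equiv\langle S,\Phi\rangle$ and $t\equiv\langle S',\Phi'\rangle$, where both schemes have at most $d$ nodes.

For $N\ge d$, build a scheme $H$ on $\ell$ inputs as follows. Inputs have depth $0$. For each kernel symbol $f$ and each tuple $\bar v$ of value nodes of depth less than $d$, add $N$ nodes $f^1(\bar v),\dots,f^N(\bar v)$, one level deeper than the deepest entry of $\bar v$. For each test symbol $b$ and each tuple $\bar v$ of value nodes, add $N$ test nodes $b^i(\bar v)$.

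Each outcome $\omega$ of $H$ defines a finite model $M_\omega$ on $V_H$. The kernel $f$ sends $\bar v$ to the uniform distribution on the nodes $f^i(\bar v)$, or to the first entry of $\bar v$ if these nodes do not exist. The test $b$ succeeds on $\bar v$ with probability $\frac1N\sum_i\omega(b^i(\bar v))$.

Run $s$ in $M_\omega$ on the input nodes. This amounts to choosing an independent uniform index in $\{1,\dots,N\}$ for each non-input node of $S$. Such a choice determines a morphism $\iota\colon S\to H$. Hence the output subdistribution of $s$ is the average of $(\iota_*\Phi)(\omega)$ over all choices.

With probability at least $1-\eta$, where $\eta=d^2/(2N)$, the indices are pairwise distinct, and then $\iota$ is injective. Let $\Psi$ be the average of $\iota_*\Phi$ over these choices only. Lemma 3 gives $s\equiv\langle H,\Psi\rangle$. Moreover, $\Psi(\omega)$ is within $2\eta$, in the $\ell^1$ norm, of the output of $s$ in $M_\omega$.

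Define $\Psi'$ from $t$ in the same way. For $N$ large enough, every outcome satisfies
$$\big\|(\Psi(\omega)-\Psi'(\omega))_+\big\|_1\le\delta(s,t)+4\eta\le\varepsilon .$$
Thus $R=(\Psi'-\Psi)_+$ and $U=(\Psi-\Psi')_+/\varepsilon$ are tables, and $\Psi+R=\Psi'+\varepsilon U$. By Lemma 3(1), the tapes $r=\langle H,R\rangle$ and $u=\langle H,U\rangle$ witness $s\lesssim_\varepsilon t$. ∎

The limit rule therefore proves exactly those equations whose two sides approximate each other *uniformly* over finite models.

## 4 Completeness for Monadic Signatures

Throughout this section $\Sigma$ is monadic. We show that every equation of $\mathrm{Th}_{\rm meas}$ holds uniformly. We begin with a standard construction for labelled Markov processes; compare [21].

**Lemma 5.** *There is a model on a compact metrisable space $K$, with continuous tests and weakly continuous kernels, into which every model has a homomorphism.*

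*Proof.* Let $\mathcal P(L)$ be the space of Borel probability measures on $L$, with the weak topology. Let $K_0$ be a point. Let $K_{i+1}$ be the product of one copy of $\mathcal P(K_i)$ for each kernel symbol and one copy of $[0,1]$ for each test symbol. Starting from $K_1\to K_0$, pushforward gives continuous maps $K_{i+1}\to K_i$. Their inverse limit $K$ is compact and metrisable.

A point of $K$ provides a value for each test. For each kernel symbol it provides a consistent sequence of measures on the $K_i$, and hence a measure on $K$. Both depend continuously on the point.

Given a model, let $h_0$ be constant and put $h_{i+1}(x)=\big(((h_i)_*f(\cdot\mid x))_f,\,(b(x))_b\big)$. These maps are measurable and compatible, and their limit is a homomorphism. ∎

A tape returns data, and a homomorphism may identify different data. We therefore also record how an output was produced.

A *shape* is a pair $(F,o)$, taken up to isomorphism, where $F$ is a scheme without test nodes, $o$ is an output, and every kernel node of $F$ is an entry of $o$ or an ancestor of one. In a model, let $\mu_F(\cdot\mid\bar x)$ be the joint law of the values $z\in X^{V_F}$ on input $\bar x$.

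**Lemma 6.** *For each loop-free $r\colon A^\ell\to Q$ there are continuous functions $\rho^r_{F,o}\colon K^{V_F}\to[0,\infty)$, zero for all but finitely many shapes, such that for every homomorphism $h\colon M\to K$,*
$$[\![r]\!](B\mid\bar x)=\sum_{(F,o)}\int 1_B(z\circ o)\,\rho^r_{F,o}(h\circ z)\;\mu_F(dz\mid\bar x).$$

*Proof.* Write $r\equiv\langle S,\Phi\rangle$. As $\Sigma$ is monadic, $S$ is a forest. Fix an output $o$, and let $F$ consist of the inputs, the entries of $o$ and their ancestors.

Given the values $z$ on $F$, the subtrees hanging from $F$ are independent. Integrate them from the leaves towards $F$. The conditional probability of an outcome $\omega$ then takes the form $\prod_{v\in V_F}c_{v,\omega}(h(z_v))$. Each $c_{v,\omega}$ is built from the tests of $K$ and their complements by products and by integration against the kernels of $K$. It is therefore continuous and independent of $M$.

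Multiply by $\Phi(\omega)(o)$, sum over $\omega$, and collect the outputs that have the same shape. ∎

**Theorem 7.** *For a monadic signature, $s=t$ belongs to $\mathrm{Th}_{\rm meas}$ if and only if it follows from the tape axioms by the limit rule.*

*Proof.* Soundness was noted in Section 3. Let $s=t$ be valid in all models, and fix $n$. By Theorem 4 and symmetry, it suffices to show that $\delta(s^{(n)},t^{(m)})\to0$ as $m\to\infty$. We may assume that the source is $A^\ell$.

For $\bar x\in K^\ell$ put
$$D_m(\bar x)=\sum_{(F,o)}\int\big(\rho^{s^{(n)}}_{F,o}-\rho^{t^{(m)}}_{F,o}\big)_+\;d\mu_F(\cdot\mid\bar x).$$
This is a finite sum. The map $\bar x\mapsto\mu_F(\cdot\mid\bar x)$ is weakly continuous: check this on products of continuous functions, and apply Stone–Weierstrass. Hence $D_m$ is continuous.

A homomorphism $h\colon M\to K$ preserves the measures $\mu_F$. By Lemma 6, in $M$ we therefore have
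$$[\![s^{(n)}]\!](B\mid\bar y)-[\![t^{(m)}]\!](B\mid\bar y)\le D_m(h\bar y).\tag{1}$$

We next construct a model in which this bound is attained. The points of $\widehat K$ are the histories
$$(i,x_0),\,(f_1,r_1,x_1),\dots,(f_k,r_k,x_k),$$
where $i\in\mathbb N$, $x_j\in K$, $r_j\in[0,1]$, and the $f_j$ are kernel symbols. The kernel $f$ appends $(f,r,x)$, with $r$ uniform and $x$ drawn independently from $f^K(\cdot\mid x_k)$. Tests read $x_k$. Projection onto $x_k$ is a homomorphism to $K$.

Lift $\bar x\in K^\ell$ to the input $\hat x=((1,x_1),\dots,(\ell,x_\ell))$. Under $\mu_F(\cdot\mid\hat x)$, distinct nodes almost surely have distinct histories. The output $z\circ o$ then determines, measurably, both the shape and $z$: one reads off the prefixes of its entries. So we may take for $B$ the set of outputs at which the first density exceeds the second. This gives
$$D_m(\bar x)=\sup_B\big([\![s^{(n)}]\!](B\mid\hat x)-[\![t^{(m)}]\!](B\mid\hat x)\big).$$

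It follows that $D_m$ decreases with $m$. Since $[\![s^{(n)}]\!]\le[\![s]\!]=[\![t]\!]$ in $\widehat K$, the value $D_m(\bar x)$ is at most the total mass of $([\![t]\!]-[\![t^{(m)}]\!])(\cdot\mid\hat x)$, which tends to $0$. By Dini's theorem, $D_m\to0$ uniformly on $K^\ell$. Together with (1) and Lemma 5, this gives $\delta(s^{(n)},t^{(m)})\to0$. ∎

## 5 Counters and Experiments

From now on $\Sigma$ is rich. We describe tapes by finite flowcharts with assignments, tests, fair coins and a halting instruction. All variables initially hold the input $a$, and one of them keeps it.

A flowchart with $r$ variables becomes a tape $t\colon A\to1$ by taking one summand $A^r$ for each instruction and tracing over their sum. The number $[\![t]\!](a)$ is its halting probability. Thus $t=\mathsf{del}$ expresses almost-sure termination on all inputs.

Choose kernel symbols $f\ne g$ and a test symbol $b$, and make them unary by repeating the argument. Put
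$$\mathsf{inc}=f,\qquad\mathsf{dec}=g;f,\qquad\mathsf{next}=g;g,\qquad\mathsf{zero}=b.$$
If $\Sigma$ is not monadic, also choose a symbol $c$ of arity at least two. Let $\mathsf{edge}(y,y')$ be $c(y,y',\dots,y')$ if $c$ is a test symbol, and $\mathsf{zero}(c(y,y',\dots,y'))$ otherwise.

The names reflect the *standard models*. Such a model has carrier $\mathbb N\sqcup\mathbb N'\sqcup Y$, where $\mathbb N'$ is a copy of $\mathbb N$ and $Y$ is countable. Its input is $a=0$, and
$$f(n)=n+1,\quad g(n)=n',\quad f(n')=\max(n-1,0),\quad g(n')=\nu_n,\quad b(n)=[n=0].$$
The finitely supported distributions $\nu_n$ on $Y$, and the values of the symbols on tuples from $Y$, will be chosen below. All other values are arbitrary and deterministic.

### 5.1 Auditing a model

In an arbitrary model the names mean nothing, so we test them. A *random word* over $\{\mathsf{inc},\mathsf{dec}\}$ is generated letter by letter, stopping with probability $1/2$ before each letter. Every word has positive probability, and a flowchart can apply the letters as they are generated.

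An *audit* applies a random word to $a$, obtaining $x$, and performs these checks.

- **(A1)** $\mathsf{zero}(a)$ answers true.
- **(A2)** $\mathsf{zero}(\mathsf{inc}(x))$ answers false.
- **(A3)** After a second random word is applied in lockstep to $x$ and to $\mathsf{dec}(\mathsf{inc}(x))$, the test $\mathsf{zero}$ gives the same answer on both results.

The *extended audit*, available for non-monadic signatures, has one more check.

- **(A4)** For independent samples $y,y'$ of $\mathsf{next}(x)$, two calls to $\mathsf{edge}(y,y')$ agree.

Since primitives are total, an audit ends almost surely in every model. We say that $(M,a)$ *passes* if all checks succeed with probability one. Standard models pass (A1)–(A3).

**Lemma 8.** *If $(M,a)$ passes the audit, then variables that start at $a$, are accessed only through $\mathsf{inc}$, $\mathsf{dec}$ and $\mathsf{zero}$, and are decremented only after testing nonzero, almost surely behave as counters.*

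*Proof.* The value of a word is its number of increments minus its number of decrements. Call a word legal if no prefix has negative value. Let $p(u)$ be the probability that $\mathsf{zero}$ answers true after $u$ is applied to $a$. We claim that, for legal $u$, $p(u)$ is $1$ if the value is zero and $0$ otherwise.

For $u=\mathsf{inc}^n$, this is (A1) or (A2). Any other legal word has the form $u_1\,\mathsf{inc}\,\mathsf{dec}\,u_2$. Then (A3) gives $p(u)=p(u_1u_2)$, and $u_1u_2$ is a shorter legal word with the same value. The claim follows by induction.

Now fix a finite control path that ends with the first wrong answer to a zero test. The tested variable was obtained by a legal word. Ignoring the constraints imposed by earlier tests can only increase the probability of this path, so by the claim that probability is zero. There are only countably many such paths. ∎

Counter machines simulate Turing machines [20]. On models that pass, a flowchart can therefore run any randomised algorithm, calling the primitives on separate variables. The next lemma disposes of the other models.

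**Lemma 9.** *From a flowchart $P$ one can compute a flowchart $P^\sharp$ that halts with the same probability as $P$ if $(M,a)$ passes, and almost surely otherwise. This holds for either kind of audit.*

*Proof.* Alternate a complete audit with a single step of $P$, on disjoint working variables. Halt when an audit fails or $P$ halts. The audits are independent and identically distributed. So either one of them almost surely fails, or almost surely none does. ∎

### 5.2 Two statistics that cannot vanish

We define two experiments with a parameter $n\in\mathbb N$. Each begins by sampling $x=\mathsf{inc}^n(a)$ afresh, and returns a value in $\{-1,0,1\}$. We write $\beta_n$ for its mean.

*The moment experiment.* Choose $j\ge1$ with probability $2^{-j}$. Sample $y$ from $\mathsf{next}(x)$, and let $U\in\{0,1\}$ indicate whether $j$ calls to $\mathsf{zero}(y)$ all answer true. Let $V$ be an independent bit of mean $1/(j+1)$. Repeat with the same $x$ and $j$ to obtain $U'$ and $V'$. Return $(U-V)(U'-V')$.

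*The square experiment.* Sample $y_1,\dots,y_4$ independently from $\mathsf{next}(x)$. Call $\mathsf{edge}$ on the pairs $(y_1,y_2)$, $(y_3,y_2)$, $(y_1,y_4)$ and $(y_3,y_4)$. Read true as $+1$ and false as $-1$, and return the product of the four answers.

**Proposition 10.**

1. *In every discrete model that passes the audit, the moment experiment has $\beta_n>0$ for all $n$.*
2. *In every model that passes the extended audit, the square experiment has $\beta_n>0$ for all $n$.*
3. *For either experiment and every $\gamma\colon\mathbb N\to\mathbb N$, some standard model with rational probabilities passes the corresponding audit and has $\beta_n\le2^{-\gamma(n)}$ for all $n$.*

*Proof.* (1) Let $m_j(x)$ be the $j$-th moment of the success probability of $\mathsf{zero}(y)$, where $y$ is drawn from $\mathsf{next}(x)$. Given $x$, the experiment has mean
$$\sum_{j\ge1}2^{-j}\Big(m_j(x)-\frac1{j+1}\Big)^2 .$$
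A probability measure on $[0,1]$ is determined by its moments. So this sum vanishes only if the success probability is uniformly distributed on $[0,1]$. That is impossible in a discrete model.

(2) Let $e(y,y')$ be the probability that $\mathsf{edge}(y,y')$ answers true. Put $h=2e-1$ and $\nu=\mathsf{next}(\cdot\mid x)$. Two calls disagree with probability $2e(1-e)$. By (A4), for almost every $x$ we therefore have $|h|=1$ almost everywhere for $\nu\otimes\nu$.

Given such an $x$, the experiment has mean
$$\iint\Big(\int h(y_1,y)\,h(y_3,y)\,\nu(dy)\Big)^2\nu(dy_1)\,\nu(dy_3).\tag{2}$$
The inner integral is the kernel of $HH^*$, where $H$ is the operator on $L^2(\nu)$ with kernel $h$. If (2) vanished, we would have $HH^*=0$, and hence $H=0$. Then $h$ would integrate to zero on every measurable rectangle. Since $h$ is measurable for the product $\sigma$-algebra, it would vanish almost everywhere, a contradiction.

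(3) For the moment experiment, take $Y=\mathbb Q\cap[0,1]$ and let $\mathsf{zero}(y)$ succeed with probability $y$. Let $\nu_n$ be uniform on $\{0,1/L,\dots,(L-1)/L\}$, where $L=2^{\gamma(n)}$. Then $m_j(n)$ is a Riemann sum for the monotone function $y^j$, so it is within $1/L$ of $1/(j+1)$. Thus $\beta_n\le L^{-2}$.

For the square experiment, let $Y$ be the space of finitely supported sequences over $\mathbb F_2$. Let $\nu_n$ be uniform on the span of the first $\gamma(n)$ basis vectors. Make $\mathsf{edge}(y,y')$ true exactly when $\langle y,y'\rangle=0$. If $c$ is a kernel symbol, do this by letting it return the inner product as an element of $\{0,1\}\subseteq\mathbb N$. Then (A4) holds. The inner integral in (2) is $1$ if $y_1=y_3$ and $0$ otherwise, so $\beta_n=2^{-\gamma(n)}$. ∎

A program can find a lower bound for a positive mean, with small probability of error. This is a sequential test of power one, in the sense of [11].

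**Lemma 11.** *Given $n$ and a rational $\eta>0$, there is an algorithm using the experiment with the following property. If $\beta_n>0$, it almost surely returns an integer $k$, and $2^{-k}\le\beta_n$ with probability at least $1-\eta$.*

*Proof.* For $k=1,2,\dots$, let $a_k$ be the average of $\lceil8^k/\eta\rceil$ fresh runs of the experiment. Return $k$ as soon as $a_k\ge2\cdot2^{-k}$.

By Chebyshev's inequality, $|a_k-\beta_n|>2^{-k}$ has probability at most $\eta2^{-k}$. By Borel–Cantelli, almost surely only finitely many of these events occur, so the algorithm returns. With probability at least $1-\eta$ none occurs, and then $\beta_n\ge a_k-2^{-k}\ge2^{-k}$. ∎

## 6 Incompleteness

A *tree* is a prefix-closed set of finite sequences of natural numbers. It is *well-founded* if it has no infinite branch. We use two classical facts [24]: well-foundedness of primitive recursive trees is $\Pi^1_1$-complete, and totality of Turing machines is $\Pi^0_2$-complete.

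**Theorem 12.** *From a primitive recursive tree $T$ and a rational $\varepsilon\in(0,1)$ one can compute a tape $t_T\colon A\to1$, with a single trace, such that:*

1. *If $T$ is well-founded, then $t_T=\mathsf{del}$ is valid in all discrete models. If $\Sigma$ is not monadic, it is valid in all models.*
2. *Otherwise, $[\![t_T]\!](a)\le\varepsilon$ for some input $a$ of some discrete model with rational probabilities.*

*Proof.* If $\Sigma$ is monadic, use the audit and the moment experiment. Otherwise use the extended audit and the square experiment. Let $P_T$ be the following program, and let $t_T$ be the tape of $P_T^\sharp$.

> For $n=0,1,2,\dots$: obtain $k_n$ from Lemma 11, with $\eta=\varepsilon2^{-n-1}$. Halt if $T$ has no node $(\tau_0,\dots,\tau_n)$ with $\tau_i\le k_i$ for all $i\le n$.

The halting condition is decidable, since only finitely many sequences need to be examined.

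Suppose that $T$ is well-founded. Take a model of the kind specified in (1) and any input. If they do not pass, $P_T^\sharp$ halts almost surely by Lemma 9. If they pass, the counters work by Lemma 8, and every $\beta_n$ is positive by Proposition 10. So almost surely every call to the algorithm of Lemma 11 returns. On a run that nevertheless never halts, the nodes of $T$ bounded by $(k_n)_n$ form an infinite, finitely branching tree. König's lemma would then give an infinite branch of $T$. Hence the program halts almost surely.

Suppose that $\gamma$ is an infinite branch of $T$. Take the standard model of Proposition 10(3). With probability at least $1-\varepsilon$, every $k_n$ that is computed satisfies
$$2^{-k_n}\le\beta_n\le2^{-\gamma(n)},$$
that is, $\gamma(n)\le k_n$. The prefixes of $\gamma$ then prevent $P_T$ from halting. Since the model passes, $P_T^\sharp$ halts with probability at most $\varepsilon$. ∎

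The matching upper bound is proved in Appendix B.

**Proposition 13.** *For every signature, $\mathrm{Th}_{\rm disc}$ and $\mathrm{Th}_{\rm meas}$ are $\Pi^1_1$.*

*Proof of Theorem 1.* Items 1 and 2 follow from Theorem 12 and Proposition 13.

In item 3, the axiomatisation is Theorem 7. It places $\mathrm{Th}_{\rm meas}$ in $\Pi^0_2$, because $\lesssim_\varepsilon$ is recursively enumerable. For hardness, let $P$ choose $n$ with probability $2^{-n-1}$ and run a given Turing machine on $n$. Standard models pass the audit. So by Lemmas 8 and 9, $P^\sharp$ halts almost surely in all models exactly when the machine is total. ∎

Incompleteness does not depend on which notion of probability one prefers.

**Corollary 14.** *If $\Sigma$ is rich and not monadic, no set of equations $E$ with $\mathrm{Th}_{\rm meas}\subseteq E\subseteq\mathrm{Th}_{\rm disc}$ is $\Sigma^1_1$. In particular, no such $E$ is the set of theorems of an effective proof system with true arithmetic as an oracle.*

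*Proof.* By Theorem 12, $E$ is $\Pi^1_1$-hard, so it is not $\Sigma^1_1$. The theorems of such a proof system form a hyperarithmetical set, which is $\Sigma^1_1$. ∎

This covers, for instance, countably supported kernels and kernels on standard Borel spaces.

**Example 15.** Let $\Sigma$ be non-monadic, and let $T$ contain only the empty sequence. The program computes $k_0$ and halts, so $t_T=\mathsf{del}$ is valid in all models. If the limit rule proved it, a single $m$ would give $[\![t_T^{(m)}]\!]\ge3/4$ in all models. But in a standard model, with probability at least $1/2$, the algorithm of Lemma 11 takes at least $\gamma(0)$ rounds, and $\gamma(0)$ is arbitrary. This is an explicit valid equation that the limit rule does not prove.

## 7 Conclusion

We have classified the equational theories of probabilistic tapes with traces over rich signatures of total primitives (Thm. 1). The tape axioms prove approximate inequalities between loop-free tapes over any signature (Thm. 4). With the limit rule, they are complete for unary primitives on measurable spaces (Thm. 7), and no effective finitary system can replace that rule. Restricting to discrete probability, or allowing one binary primitive, makes the theory $\Pi^1_1$-complete (Thm. 12).

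*Related and future work.* Making a program check its own interpretation goes back to Luckham, Park and Paterson [18], who proved that equivalence of deterministic schemes is undecidable. That problem is still arithmetical. Unbounded nondeterminism is a classical source of $\Pi^1_1$-completeness [9, 3], and this degree also arises for positive almost-sure termination of programs with nondeterministic choice [19]. Our programs have no nondeterministic choice: the model supplies it.

First-order logics of probability are known to be highly undecidable [13, 1]. They have negation and quantifiers or explicit comparisons of probabilities, whereas we use a single equation.

The square experiment is the four-cycle statistic of quasi-random graphs [10]. Its positivity reflects the known fact that no measurable $\{0,1\}$-valued relation behaves like an Erdős–Rényi graph. Ackerman et al. [2] study this phenomenon in probabilistic programming and give models that go beyond measurable spaces. The averaging in Theorem 4 is in the spirit of Pólya's theorem on positive forms [23] and of the weak Positivstellensatz for graphs [17].

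Our lower bounds use uninterpreted guards and the totality axiom (T4). They do not conflict with completeness for Boolean tapes [5] or for probabilistic regular expressions [25]. We leave open whether the equational theory is decidable when the primitives are only assumed to be substochastic.

## A Appendix to Section 3

*Proof of Lemma 3.* We first define $\langle S,\Phi\rangle$ formally. List the nodes of $S$ so that arguments come first. For each non-input node in turn, copy its arguments and apply its symbol to the copies. If $S$ has $q$ test nodes, this gives
$$[S]\colon A^\ell\to A^{V_S}\otimes(1\oplus1)^{\otimes q}\cong\bigoplus_\omega A^{V_S}.$$
Two such listings differ by exchanges of adjacent independent nodes. By the interchange law and (T3), they give the same tape up to $\equiv$.

An output $o$ determines a tape $\ulcorner o\urcorner\colon A^{V_S}\to Q$, made of copiers, dischargers, symmetries and an injection. Put
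$$\langle S,\Phi\rangle=[S]\,;\Big[\sum_o\Phi(\omega)(o)\cdot\ulcorner o\urcorner\Big]_\omega ,$$
where the large brackets denote copairing.

(1) Composition preserves $+_p$ and $\star$. By the universal property of coproducts, so does copairing.

(2) The image of $\iota$ is closed under taking arguments. If it is not all of $S'$, some node outside it is an argument of no other node. List that node last. The table $\iota_*\Phi$ neither outputs it nor depends on its outcome. So its symbol is followed by $\mathsf{del}$ or by $\nabla$, and (T4) together with the counit law removes it. Repeat until only the image remains.

(3) By the rig laws and (T2), a loop-free tape is a composite of layers. Each layer either rearranges summands and wires, or applies one generator while leaving the other wires and summands unchanged. The identity has the required form, so it suffices to append one layer to $\langle S,\Phi\rangle$.

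A layer without a symbol of $\Sigma$ sends each $\ulcorner o\urcorner$ to a subconvex combination of such tapes. It therefore only changes the table.

Suppose the layer applies a $k$-ary kernel symbol $f$. Extend $S$ by a fresh node $f(\bar v)$ for every $\bar v\in V_S^k$, and let $E$ be the tape that samples the new nodes. For each $o$, the composite of $\ulcorner o\urcorner$ with the layer equals $E;\ulcorner o'\urcorner$ for a suitable output $o'$, because (T4) removes the unused samples. The common prefix $E$ moves out of the convex sums by (T2). It moves out of the copairing because $\bigoplus_\omega E$ is $E\otimes\mathrm{id}$. The result has the required form.

A test symbol is handled in the same way, with fresh test nodes. In that case $o'$ depends on the outcome of the new node that is used. ∎

## B Appendix to Section 6

*Proof of Proposition 13.* We show that failure of an equation $s=t$ is a $\Sigma^1_1$ condition.

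A discrete model is a countable family of finite tables of reals, so it is coded by one real. The semantics of each unfolding is computable from the code. Hence failure in that model is arithmetical in the code. This settles $\mathrm{Th}_{\rm disc}$.

For $\mathrm{Th}_{\rm meas}$ we use two standard lemmas [14].

- *Doob–Dynkin.* A map into a standard Borel space that is measurable for the $\sigma$-algebra generated by $\phi$ factors measurably through $\phi$.
- *Randomisation.* A Markov kernel into a standard Borel space is the law of $G(x,r)$, for a measurable $G$ and a uniform $r\in2^{\mathbb N}$.

Suppose that $[\![s]\!](B\mid\bar x)\ne[\![t]\!](B\mid\bar x)$ in some model on $X$, where $\bar x\in X^\ell$.

*Reduction to Cantor space.* A measurable real function on $X^k$ involves only countably many measurable subsets of $X$. Closing off in countably many steps, we obtain a countably generated $\sigma$-algebra $\mathcal A$ such that $B$, the tests, and the functions $f(C\mid\cdot)$ for $C\in\mathcal A$ are all measurable for powers of $\mathcal A$. Let $\phi\colon X\to2^{\mathbb N}$ generate $\mathcal A$. By Doob–Dynkin, there is a model on $2^{\mathbb N}$ for which $\phi$ is a homomorphism and $B$ is a preimage. The equation fails there too.

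*Reduction to fixed kernels.* Let $W$ be the space of terms over $\ell$ input names in which each occurrence of a kernel symbol has a label in $2^{\mathbb N}$. Interpret $f$ on $W$ as the kernel that forms a term with root $f$ and a fresh uniform label. By randomisation, terms can be evaluated in the model on $2^{\mathbb N}$, with the input names sent to $\phi\bar x$. Pull the tests and $B$ back along evaluation, which then becomes a homomorphism.

Thus the equation fails in some model if and only if there are finitely many Borel functions $W^k\to[0,1]$ that separate $s$ from $t$ at the input names. These functions interpret the tests and give an observation on each summand of the target.

*Coding.* Effectively enumerate the laws of all $k$-tuples of value nodes of schemes, and let $\lambda_k$ be their mixture with weights $2^{-i}$, $i\ge1$. Call a rational-valued function on $W^k$ a *step function* if it is supported on finitely many tuples of unlabelled terms and depends on finitely many bits of the labels. Step functions are dense in $L^1(\lambda_k)$, and their distances are computable. Code each of our Borel functions by a rapidly converging sequence of $[0,1]$-valued step functions. Being such a code is an arithmetical condition, and every code determines a Borel function up to a null set.

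By Lemma 3, the expected observation under a loop-free tape is a finite sum of integrals of products of these functions and their complements. It is computable on step functions. It is also Lipschitz for the $L^1(\lambda_k)$ norms, with a computable constant. It is therefore computable from the code.

Finally, the statement that the suprema over the unfoldings of $s$ and of $t$ differ is arithmetical in the code. Quantifying existentially over codes, and over the finitely many summands of the source, gives a $\Sigma^1_1$ condition. ∎
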